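\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\psum}{\sideset{}{'}\sum}
\newcommand{\Tr}{{\rm Tr}\,}
\begin{document}

\title{Two-loop permeability and Casimir free energy of the confined scalar QED
vacuum at finite temperature with a deformed boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the two-loop effective lagrangian of scalar QED at finite temperature in a
uniform magnetic field, with the direction of the field compactified by a deformed
boundary condition of angle $\theta$. The mass, length, temperature, angle and field
strength are arbitrary, and both photon exchange and the quartic coupling are included.
This carries the magnetic permeability of the system from order $e^2$ to order $e^4$,
with an $e^4\ln e$ term due to screening. At large length and low temperature the new
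terms dominate, and the vacuum is paramagnetic even for the periodic condition, which is
diamagnetic at one loop. We also obtain the low temperature behaviour, a closed form for
small mass, and the Casimir pressure at large length in a field of any strength.
\end{abstract}

\vspace{1cm}

In classical electrodynamics a magnetic field carries the lagrangian $-B^2/2$. The
fluctuations of a charged field add to it a correction, first found by Heisenberg and
Euler for spinors and by Weisskopf and Schwinger for scalars \cite{ws}. In infinite space
the quadratic part of this correction only renormalizes the charge. If the fluctuations
are confined or heated, a finite part is left over, $-B^2/2$ becomes $-B^2/2\mu$, and the
vacuum acquires a permeability $\mu$.

Cougo-Pinto, Farina, Mendes and Tort \cite{source} studied this effect for a scalar of mass
$m$ at temperature $T=1/\beta$, subject to $\phi(x_3+a)=e^{-i\theta}\phi(x_3)$, with ${\bf B}$
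along $x_3$. Let $l$ and $v$ run over the lattice of vectors $(0,0,n_1a,n_2\beta)$, with $n_1$
and $n_2$ integers. Put $\chi_l=\cos n_1\theta$ and $z_l=m|l|$, and let a prime exclude the
zero vector from a sum. Their one-loop result is
\begin{equation}
\frac1\mu=1+\frac{e^2}{24\pi^2}\psum_l\chi_lK_0(z_l).\label{mu1}
\end{equation}
They also gave the one-loop free energy. Later studies of the Casimir effect in a magnetic
field changed the boundary conditions or the spin, still at one loop \cite{later}.

Two-loop results exist for other situations. The lagrangian of scalar QED in infinite space
is due to Ritus \cite{ritus}. Gies \cite{gies}, and recently Karbstein \cite{karbstein},
obtained the low temperature correction in spinor QED by heating only the photon. Contact
interactions of hot charged scalars in a magnetic field were treated in \cite{chpt}. For hot
massless quarks the susceptibility is now known through order $\alpha_s^{3/2}$
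\cite{ferreira}, and the two-loop screening mass in a magnetic field is studied in
\cite{haque}. The high temperature matching of scalar QED is carried to two and three loops
in \cite{bernardo}. These works have at most one compact direction. To our knowledge, the
two-loop problem with massive charges, two compact directions and a deformed condition has
not been solved. We solve it here for any field strength.

We take the euclidean lagrangian
$\frac14F^2+|(\partial-ieA)\phi|^2+m_0^2|\phi|^2+\lambda|\phi|^4$ and count $\lambda$ as order
$e^2$. The photon is periodic in $x_3$ and $x_4$. The angle $\theta$ is equivalent to a
constant $A_3$, which now fluctuates \cite{hosotani}. Accordingly, the free energy density
$f=-{\cal L}_{\rm effective}$ is the one-particle irreducible effective potential at given
mean values of $B$ and $\theta$. The reducible graphs of \cite{reducible} are not part of it.
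We expand in $e$ at fixed $m>0$, $a$, $\beta$, $\theta$ and $b=eB\geq0$. The mass and the charge
are renormalized on shell in infinite space, and we regularize in $d=4-2\epsilon$ dimensions.

Write $x_\perp=(x_1,x_2)$, and $x_\parallel$ for the remaining coordinates. Apart from a phase
that depends only on the transverse coordinates, the scalar propagator in infinite space is
\cite{ws}
\begin{equation}
G(x)=\int_0^\infty ds\,\rho_s(x),\qquad
\rho_s(x)=\frac{1}{(4\pi s)^{d/2}}\frac{bs}{\sinh bs}
\exp\Big[-m^2s-\frac{x_\parallel^2}{4s}-\frac b4x_\perp^2\coth bs\Big].\label{rho}
\end{equation}
We call $G_0$ its value at $b=0$. The confined propagator is
${\cal G}(x)=\sum_le^{in_1\theta}G(x+l)$. For the photon we use the Feynman gauge and
${\cal D}(x)=\sum_vD(x+v)$, with an infrared regulator mass $\kappa$. As $\kappa\to0$ we have
$D(x)=1/4\pi^2x^2$ in four dimensions, and $D(0)=0$ in dimensional regularization. The free
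energy density has the form
\begin{equation}
f=f_\infty(B)-\frac1{\pi^2}\psum_v\frac1{|v|^4}+f_1+f_2,\qquad
f_1=-\psum_l\chi_l\int_0^\infty\frac{ds}s\rho_s(l).\label{f}
\end{equation}
Here $f_\infty=B^2/2+O(B^4)$ is the known result for infinite space \cite{ws,ritus}, the second
term belongs to free photons, and $f_1$ is the term found in \cite{source}. Our task is to
find $f_2$.

Let $\Pi=-i\partial-eA$ in the background field, and put $H=\Pi^2+m^2$,
$H_k=(\Pi+k)^2+m^2$ and $Q=2\Pi+k$. We expand $\Tr\ln H$ to second order in the photon
fluctuation, average over it, and add the quartic graph. This gives the bare two-loop term
\begin{equation}
f_{\rm bare}=2\lambda{\cal G}(0)^2+\frac{e^2}V\int_k\frac1{k^2+\kappa^2}\,
\Tr\Big[d\,H^{-1}-\frac12Q_jH^{-1}Q_jH_k^{-1}\Big],\label{bare0}
\end{equation}
where $V$ is the spacetime volume and $\int_k$ includes the sums over discrete momenta. The
result does not depend on the gauge. Indeed, a longitudinal term in the photon propagator
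replaces $d$ by $k^2$ and $Q_j$ by $k\cdot Q=H_k-H$, and then the trace vanishes because
$H_k+H_{-k}-2H=2k^2$.

The vertices can be removed algebraically, an idea used in infinite space by Dunne and
Kras\v nansk\'y \cite{dk}. We have
\begin{equation}
Q_jH^{-1}Q_j=\tfrac12\{Q^2,H^{-1}\}-2[\Pi_j,[\Pi_j,H^{-1}]],\qquad
Q^2=2H+2H_k-4m^2-k^2.
\end{equation}
Since $[\Pi_1,\Pi_2]=ib$, the operators $\Pi_1-bx_2$ and $\Pi_2+bx_1$ commute with $H$, and so
do the other components of $\Pi$. The double commutator therefore multiplies the kernel of
$H^{-1}$ by $b^2(x-x')_\perp^2$. This argument involves only the noncompact coordinates, so
the boundary conditions do not affect it. The phases of the two propagators cancel. Dropping
terms of order $\kappa^2\ln\kappa$, we find
\begin{equation}
f_{\rm bare}=\Big(2\lambda+\frac{e^2}2\Big){\cal G}(0)^2+e^2(d-2){\cal D}(0){\cal G}(0)
+e^2\int d^dx\,{\cal D}\,W|{\cal G}|^2,\qquad W=2m^2+b^2x_\perp^2,\label{bare}
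\end{equation}
where the integral covers one cell of the lattice. For $b=m=0$ and $a=\infty$ we have
${\cal G}(0)={\cal D}(0)=T^2/12$, and (\ref{bare}) gives the known value
$(\lambda/72+5e^2/288)T^4$ \cite{andersen}.

Inserting the image sums, the last integral in (\ref{bare}) becomes
$\sum_{l,v}\chi_lS(l,v)$, with
\begin{equation}
S(l,v)=\int_{{\bf R}^d}d^dx\,D(x+v)\,W(x)\,G(x)\,G(x-l).\label{S}
\end{equation}
The vector $l$ is the winding of the charged loop, and $v$ is that of the photon. By
(\ref{rho}), the product $\rho_{st}(x)\rho_{s(1-t)}(x-l)$ equals $\rho_s(l)$ times a normalized
gaussian centred at $tl$. Its variance is $2\sigma$ in each parallel direction and $2\sigma_b$
in each transverse one, where
\begin{equation}
\sigma=st(1-t),\qquad\sigma_b=\frac{\sinh(bst)\sinh(bs(1-t))}{b\sinh bs}.\label{sigma}
\end{equation}
We now use $4b^2s\int_0^1dt\,\sigma_b=2(bs\coth bs-1)$ together with
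\[
-2\partial_s[s\rho_s(l)]=\big[d-4+2m^2s+2bs\coth bs-l^2/2s\big]\rho_s(l).
\]
The total derivative integrates to zero (by continuation in $d$ if $l=0$), and we obtain
\begin{equation}
C(l)\equiv\int d^dx\,W(x)G(x)G(x-l)=\frac{l^2}2\int_0^\infty\frac{ds}s\rho_s(l)-(d-2)G(l).
\label{ward}
\end{equation}
Adding and subtracting $D(v)C(l)$ turns the last two terms of (\ref{bare}) into
\begin{equation}
\frac12(M_3^2+M_4^2)\,\Delta(\kappa)+e^2\sum_{l,v}\chi_l\hat S(l,v),\qquad
\hat S(l,v)=S(l,v)-D(v)C(l),\label{split}
\end{equation}
where
\begin{equation}
M_j^2=e^2\psum_l\chi_l\,l_j^2\int_0^\infty\frac{ds}s\rho_s(l),\qquad
\Delta(M)=\psum_v\frac{MK_1(M|v|)}{4\pi^2|v|}.\label{M}
\end{equation}
A constant potential $A$ multiplies the term $l$ of $f_1$ by $e^{ieA\cdot l}$. Hence
$M_j^2=\partial^2f_1/\partial A_j^2$ for $j=3,4$, and these are the squared screening masses.
The mixed derivative vanishes by the symmetry $n_2\to-n_2$.

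With a proper time $\tau$ for the photon, the integral (\ref{S}) is gaussian. Putting
$w=v+tl$, we get $S(l,v)=\int_0^\infty ds\,\rho_s(l)\int_0^1dt\,U$, where
\begin{equation}
U=\frac s{(4\pi)^{d/2}}\int_0^\infty d\tau\,
\frac{e^{-w^2/4(\tau+\sigma)}}{(\tau+\sigma)^{d/2-1}(\tau+\sigma_b)}
\Big[2m^2+\frac{4b^2\tau\sigma_b}{\tau+\sigma_b}\Big].\label{U}
\end{equation}

We turn to the renormalization. The term $l=v=0$ belongs to $f_\infty$ and contains the whole
two-loop charge renormalization. For $v\neq0,-l$ the quantity $\hat S$ is already finite, even
when $l=0$, and in four dimensions it is
\begin{equation}
\hat S(l,v)=\int_0^\infty ds\,\rho_s(l)\int_0^1dt\,
\Big[U-\frac{s(m^2+2b^2\sigma_b)}{2\pi^2v^2}\Big].\label{Shat}
\end{equation}
There remain the two terms $S(l,0)=S(l,-l)$ with $l\neq0$. They are renormalized by the
counterterm $(m_0^2-m^2){\cal G}(0)$, where the one-loop self-energy on shell gives
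\begin{equation}
m_0^2-m^2=-(4\lambda+e^2)G_0(0)-\frac{4e^2m^2N}{\epsilon(1-2\epsilon)},\qquad
N=\frac{\Gamma(1+\epsilon)m^{-2\epsilon}}{(4\pi)^{d/2}}.\label{ct}
\end{equation}
For $v=0$ the divergence comes from $t\to0$, where
$U\simeq2m^2s^\epsilon t^{\epsilon-1}/[(4\pi)^{d/2}(1-\epsilon)]$, independently of $b$. We
integrate this term separately and assign half of the last term of (\ref{ct}) to each of
$v=0$ and $v=-l$. The poles cancel and leave
\begin{equation}
S_R(l)=\int_0^\infty ds\,\rho_s(l)\Big\{\int_0^1dt\Big[U\big|_{v=0}-\frac{m^2}{8\pi^2t}\Big]
+\frac{m^2}{8\pi^2}\big(\ln m^2s+\gamma-1\big)\Big\},\label{SR}
\end{equation}
where $\gamma$ is Euler's constant. From now on $\hat S(l,0)=S_R(l)$ and
$\hat S(l,-l)=S_R(l)-D(l)C(l)$. The first term of (\ref{ct}) replaces ${\cal G}(0)^2$ in
(\ref{bare}) by $(g+g_0)^2$, up to a constant, where
\begin{equation}
g=\psum_l\chi_lG(l),\qquad
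g_0=\frac1{16\pi^2}\int_0^\infty\frac{ds}{s^2}e^{-m^2s}\Big(\frac{bs}{\sinh bs}-1\Big).
\end{equation}
The part $g_0^2$ belongs to $f_\infty$.

The double sum in (\ref{split}) converges absolutely. To see this, note that (\ref{rho})
implies $0<G\leq G_0$. Thus for every $m'<m$ there is a $\delta>0$ such that
\[
W(x)G(x)G(x-l)\leq{\rm const}\times\frac{e^{-m'|l|-\delta|x|}}{x^2(x-l)^2}.
\]
For $|x|<|v|/2$ we have $|D(x+v)-D(v)|\leq{\rm const}\times|x|/|v|^3$, uniformly in $\kappa$.
The region $|x|>|v|/2$ contributes an amount exponentially small in $|v|$, and the only
nonintegrable singularities are those just subtracted. Therefore
\begin{equation}
|\hat S(l,v)|\leq{\rm const}\times e^{-m'|l|}\,(1+m|v|)^{-3},\qquad(l,v)\neq(0,0),\label{bound}
\end{equation}
with a constant that is uniform in $a$ and $\beta$ when both exceed $1/m$. This justifies
setting $\kappa=0$ in the double sum.

The infrared problem is thus confined to $\Delta(\kappa)$. Applying the Poisson formula in
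$n_1$ to the terms with $n_2\neq0$ gives
\begin{equation}
\Delta(M)=\frac M{2\pi^2a}\sum_{n=1}^\infty\frac{K_1(naM)}n
-\frac1{2\pi a\beta}\sum_{n=-\infty}^\infty
\ln\Big(1-e^{-\beta\sqrt{M^2+(2\pi n/a)^2}}\Big).\label{Delta}
\end{equation}
For small $M$, with $\eta$ the Dedekind function, this becomes
\begin{equation}
\Delta(M)\simeq-\frac{\ln[\beta M\eta(i\beta/a)^2]}{2\pi a\beta}\quad(\beta<\infty),\qquad
\Delta(M)\simeq\frac1{12a^2}-\frac M{4\pi a}\quad(\beta=\infty).\label{small}
\end{equation}
With two compact directions, the strict two-loop term therefore diverges as $\ln\kappa$. The
divergence comes from the modes of $A_3$ and $A_4$ that are constant on the torus, which are
massless fields in two dimensions.

It is removed by summing ring diagrams \cite{kapusta}. At momenta $k$ of order $e$, the
self-energies of these modes are $M_j^2[1+O(e^2)]$. By gauge invariance, the self-energy of
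the noncompact components is $O(e^2k^2)$ and their mixing with $A_3$ is $O(e^2k)$. This mixing
shifts $M_3^2$ only at order $e^4$. The rings thus replace $\frac12M_j^2\Delta(\kappa)$ by the
size-dependent part of $\frac12\int_k\ln[1+M_j^2/(k^2+\kappa^2)]$. For the other modes the
additional insertions are of order $e^4$ and do not matter. The derivative of this expression
with respect to $M_j^2$ is $\frac12\Delta\big((M_j^2+\kappa^2)^{1/2}\big)$, so its limit as
$\kappa\to0$ is
\begin{equation}
R(M_j^2)=\frac12\int_0^{M_j^2}du\,\Delta(\sqrt u).
\end{equation}
No other infrared diagrams are needed. Each leg of a soft vertex carries a factor $e$, so a
soft diagram with $n$ loops is of order $e^{2n}$, or $e^{3n}$ at $\beta=\infty$, up to
logarithms. This counting excludes the values of $\theta$ at which $M_3^2$ vanishes. If
$M_3^2<0$ the background is unstable against long wavelength changes of $\theta$. One then uses
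(\ref{small}) with $M_3^2\to M_3^2-i0$, and the imaginary part has the usual meaning of a
decay rate \cite{ww}.

Collecting all terms, the total lagrangian is $-f$, with $f$ given by (\ref{f}) and
\begin{equation}
\boxed{\;f_2=\Big(2\lambda+\frac{e^2}2\Big)g\,(g+2g_0)+R(M_3^2)+R(M_4^2)
+e^2\sum_{(l,v)\neq(0,0)}\chi_l\,\hat S(l,v).\;}\label{f2}
\end{equation}
This expression is finite and exact in $b$. The omitted terms are of order $e^4$, up to
logarithms of $e$.

The permeability is $1/\mu=\partial^2f/\partial B^2$ at $B=0$, so we need the coefficients of
$b^2$, which we mark by a superscript $(2)$. From (\ref{rho}) and (\ref{ward}),
\begin{gather}
G^{(2)}(l)=-\frac{z_lK_1(z_l)}{96\pi^2m^2},\qquad g_0^{(2)}=-\frac1{96\pi^2m^2},\qquad
(M_j^2)^{(2)}=-\frac{e^2}{48\pi^2}\psum_l\chi_l\,l_j^2K_0(z_l),\nonumber\\
D(v)C^{(2)}(l)=\frac{c_l}{256\pi^4m^2v^2},\qquad
c_l=\frac43z_lK_1(z_l)-\frac23z_l^2K_0(z_l),\qquad c_0=\frac43.
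\end{gather}
In (\ref{U}) we use $\sigma_b=\sigma-b^2s\sigma^2/3+O(b^4)$ and change the variable from $\tau$
to $y=\sigma/(\tau+\sigma)$. With $\bar t=1-t$ and $z=m\,(l^2+yw^2/t\bar t\,)^{1/2}$, this gives
\begin{equation}
S^{(2)}(l,v)=\int_0^\infty\frac{ds\,s^{2\epsilon-1}}{(4\pi)^d}\int_0^1\!dt\int_0^1\!dy\,
\Big(\frac{t\bar t}y\Big)^{\epsilon}e^{-m^2s-z^2/4m^2s}
\Big[4(1-y)+\frac{m^2s}3\Big(2y-\frac1{t\bar t}\Big)\Big].\label{S2}
\end{equation}
The integral over $s$ produces Bessel functions. Write $S^{(2)}={\cal K}/256\pi^4$. For
$v\neq0,-l$ we find
\begin{equation}
{\cal K}(l,v)=\int_0^1dt\int_0^1dy\,J,\qquad
J=8(1-y)K_0(z)+\frac13\Big(2y-\frac1{t\bar t}\Big)zK_1(z).\label{K}
\end{equation}
For the two remaining terms we expand (\ref{SR}). We need the integral
\[
m^2\int_0^\infty ds\,e^{-m^2s-l^2/4s}\ln m^2s=K_0(z_l)+z_lK_1(z_l)\ln(z_l/2),
\]
which follows from $\partial K_n(z)/\partial n=K_0(z)/z$ at $n=1$. The result is
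\begin{align}
{\cal K}(l,0)={\cal K}(l,-l)={}&\int_0^1dt\int_0^1dy\,
\Big[J\big|_{v=0}+\frac{z_lK_1(z_l)}{3t}\Big]\nonumber\\
&+\frac13\Big[\Big(1-\gamma-\ln\frac{z_l}2\Big)z_lK_1(z_l)-K_0(z_l)\Big].\label{K0}
\end{align}
Since $g=(m^2/4\pi^2)\sum'_l\chi_lK_1(z_l)/z_l$ at $b=0$, the permeability is
\begin{equation}
\boxed{\;\begin{aligned}
\frac1\mu=1&+\frac{e^2}{24\pi^2}\psum_l\chi_lK_0(z_l)\\
&-\frac{e^2(e^2+4\lambda)}{192\pi^4}\Big[\psum_l\chi_l\frac{K_1(z_l)}{z_l}\Big]
\Big[1+\psum_l\chi_lz_lK_1(z_l)\Big]\\
&-\frac{e^4}{48\pi^2}\psum_l\chi_lK_0(z_l)\big[l_3^2\,\Delta(M_3)+l_4^2\,\Delta(M_4)\big]\\
&+\frac{e^4}{128\pi^4}\sum_{(l,v)\neq(0,0)}\chi_l
\Big[{\cal K}(l,v)-\frac{c_l}{m^2v^2}\Big].
\end{aligned}\;}\label{mu2}
\end{equation}
The masses $M_j$ are taken at $b=0$, and the last fraction is omitted when $v=0$. The error
is of order $e^6$, up to logarithms. The first line is (\ref{mu1}). The second is due to the
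contact terms and the fourth to photon exchange. The third is due to screening. By
(\ref{small}) it contains an $e^4\ln e$ term when $a$ and $\beta$ are both finite, and an $e^5$
term when $\beta=\infty$.

Suppose first that $L=\min(a,\beta)$ is much larger than $1/m$. By the estimate that led to
(\ref{bound}), all terms with $l\neq0$ are exponentially small. For $l=0$ we have $z\geq2m|v|$
when $y\geq1$, so the integral over $y$ in (\ref{K}) may be extended to infinity with an
exponentially small error. With $X=m^2v^2/t\bar t$, the integrals of $K_0$, $yK_0$, $zK_1$ and
$yzK_1$ over $y$ are $2/X$, $8/X^2$, $4/X$ and $32/X^2$. Integrating over $t$ gives
\[
{\cal K}(0,v)\simeq\frac4{3m^2v^2}-\frac{64}{45m^4v^4}.
\]
The first term cancels against $c_0/m^2v^2$, as (\ref{ward}) requires, and so
\begin{equation}
\frac1\mu=1-\frac{e^4}{90\pi^4m^4}\psum_{n_1,n_2}\frac1{(n_1^2a^2+n_2^2\beta^2)^2}
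+O(e^2e^{-m'L}).\label{large}
\end{equation}
No other power of $1/L$ occurs at this order. The correction is negative and independent of
$\theta$ and $\lambda$. Hence $\mu>1$ for large $mL$, whereas (\ref{mu1}) gives $\mu<1$ at
$\theta=0$ for all $a$ and $\beta$. For $T=0$ and $\theta=0$ the leading terms are
\begin{equation}
\frac1\mu\simeq1+\frac{e^2}{12\pi^2}K_0(am)-\frac{e^4}{4050\,(am)^4}.
\end{equation}
They balance at $am\approx16$ if $e^2/4\pi=1/137$. The mechanism is the one behind the
Scharnhorst effect \cite{scharnhorst} and the two-loop dominance of \cite{gies}: the massless
photon feels a size that the massive charge hardly feels.

Now let $am$ be arbitrary, take $M_3^2>0$, and consider low temperatures, $T\ll m$ and
$T\ll1/a$. Terms with $l_4\neq0$ are exponentially small. In the terms with $v_4\neq0$, the sum
of $D(x+v)$ over $v_3$ is a three-dimensional Coulomb potential, up to corrections
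exponentially small in $\beta/a$. In its expansion in $x$, the constant term is subtracted in
$\hat S$ and the linear terms cancel between $\pm v_4$. What is left is $O(T^3)$. The mode $n=0$
of (\ref{Delta}) then gives
\begin{equation}
\frac1{\mu(T)}-\frac1{\mu(0)}=\frac{e^4aT}{48\pi^3}\ln\big(1-e^{-M_3/T}\big)
\sum_{n=1}^\infty n^2\cos(n\theta)K_0(amn)+O(e^4T^3).\label{low}
\end{equation}
For $M_3\ll T$ the first term behaves as $T\ln(M_3/T)$. The thermal correction at one loop, by
contrast, is of order $e^{-m/T}$.

For $T=0$ and $am\to0$ all the sums can be done. Let $\nu=\theta/2\pi$ be fixed in $(0,1)$, and
define
\[
\Psi(\nu)=\psi(\nu)+\psi(1-\nu),\qquad\varphi_2(\nu)=\nu^2-\nu+\tfrac16,
\]
with $\psi$ the digamma function. It is easiest to return to (\ref{bare}) and (\ref{ct}), write
them as sums over the momenta $p,q\in(2\pi/a)({\bf Z}-\nu)$, and subtract their value in
infinite space. We have ${\cal D}(0)=1/12a^2$ and, in the limit,
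\begin{equation}
g\big|_{b=0}=\frac{\varphi_2}{2a^2},\qquad M_3^2\big|_{b=0}=\frac{2e^2\varphi_2}{a^2},\qquad
{\cal G}^{(2)}(0)=-\frac1{96\pi a}\sum_p\frac1{|p|^3}=\frac{a^2\Psi''}{1536\pi^4}.\label{tad}
\end{equation}
The tadpoles contribute $[(4\lambda+e^2)g+2e^2{\cal D}(0)]\,{\cal G}^{(2)}(0)$ to $f_2^{(2)}$.

Next take the part $2m^2$ of $W$, together with the last term of (\ref{ct}). On the circle
every charged mode has $p\neq0$, so this contribution vanishes as $m^2\ln m$. In infinite space
it does not vanish. Setting $l=v=0$ in (\ref{S2}) and using $G^{(2)}(0)=-N/6m^2$, we find that it
equals $e^2$ times
\[
N^2\Big[\frac2{3(2-\epsilon)(1+2\epsilon)}-\frac2{3\epsilon(1-\epsilon)}
+\frac2{3\epsilon(1-2\epsilon)}\Big]\longrightarrow\frac1{256\pi^4}.
\]
After the subtraction it therefore contributes $-e^2/256\pi^4$ to $f_2^{(2)}$.

There remains the part $b^2x_\perp^2$ of $W$, for which the propagators are needed only at
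$b=0$. Each mode has a Yukawa propagator in the three noncompact dimensions, where $x_\perp^2$
averages to $2r^2/3$. Putting $\Sigma=\sqrt{p^2+m^2}+\sqrt{q^2+m^2}+|p-q|$, we obtain the
contribution
\begin{equation}
\frac{e^2}{24\pi^2}\Big[\frac1{a^2}\sum_{p,q}-\int\frac{dp\,dq}{4\pi^2}\Big]\frac1{\Sigma^2}.
\label{diff}
\end{equation}
The sum and the integral have only an overall logarithmic divergence. We may cut both off at
$\Sigma<2P$, because their difference over the outer region is $O(1/aP)$, uniformly in $m$. In
the sum we put $m=0$, so that $\Sigma=2\max(|p|,|q|,|p-q|)$. In units of $2\pi/a$, momenta of
equal sign give the maxima $n+\nu$ and $n+1-\nu$, each $2n+1$ times. Momenta of opposite sign
give the maximum $n\geq1$, which occurs $2n$ times. Hence, for large $P$,
\[
\frac1{a^2}\sum_{p,q}\frac1{\Sigma^2}=\frac1{16\pi^2}
\Big[6\ln\frac{aP}{2\pi}+2\gamma-2\Psi+(1-2\nu)\Psi'\Big].
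\]
In the integral we put $p=m\sinh(\omega+\omega')$ and $q=m\sinh(\omega-\omega')$, so that
$\Sigma=2me^{|\omega'|}\cosh\omega$. Integrating over $\omega'>0$ and
$e^{\omega'}\cosh\omega<P/m$, we find
\[
\int\frac{dp\,dq}{\Sigma^2}=\int d\omega\,d\omega'
\Big[e^{-2\omega'}+\frac{(1-e^{-2\omega'})^2}{4\cosh^2\omega}\Big]
=\Big(\ln\frac{2P}m-\frac12\Big)+\Big(\frac12\ln\frac{2P}m-\frac78\Big),
\]
and the cutoff drops out of (\ref{diff}). Finally,
$\sum'_l\chi_lK_0(z_l)\to\ln(am/4\pi)-\Psi/2$ \cite{gr}. Two derivatives in $\theta$ give
$\sum'_l\chi_ll_3^2K_0(z_l)\to a^2\Psi''/8\pi^2$, which fixes the $e^5$ term. Up to terms that
vanish with $am$, the permeability is
\begin{align}
\frac1\mu=1&+\frac{e^2}{24\pi^2}\Big[\ln\frac{am}{4\pi}-\frac\Psi2\Big]
+\frac{e^2\Psi''}{1536\pi^4}\Big[(e^2+4\lambda)\varphi_2+\frac{e^3}\pi\sqrt{2\varphi_2}\Big]
\nonumber\\
&+\frac{e^4}{128\pi^4}\Big[4\ln\frac{am}{4\pi}+\frac83+\frac43(\gamma-\Psi)
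+\frac23(1-2\nu)\Psi'+\frac{\Psi''}{36}\Big].\label{light}
\end{align}
This is a scalar counterpart of the quark result of \cite{ferreira}. The instability for
$\varphi_2<0$ first appears at order $e^5$. As a check, the coefficient of $\ln am$ is $2/e$
times $e^3/48\pi^2+e^5/64\pi^4$, which is the known two-loop beta function of scalar QED.

We now consider the Casimir free energy per unit area, $F=a(f-f_\infty)$. It is given for all
values of the parameters by (\ref{f}) and (\ref{f2}). For $mL\gg1$ and any $b$, only the terms
with $l=0$ escape exponential suppression. We expand $D(x+v)$ in (\ref{S}) to second order in
$x$ and use $\nabla_\parallel^2D(v)=-\nabla_\perp^2D(v)=1/\pi^2|v|^4$. Up to $O(e^2aL^{-6})$ and
exponentially small terms, this gives
\begin{equation}
F=-\frac a{\pi^2}\,(1+e^2h)\psum_v\frac1{|v|^4},\qquad
h=\frac14\int d^4x\,(x_\perp^2-x_\parallel^2)\,WG^2.\label{F}
\end{equation}
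The gaussian of (\ref{sigma}) has the moments $\langle x_\parallel^2\rangle=4\sigma$,
$\langle x_\perp^2\rangle=4\sigma_b$ and $\langle x_\perp^4\rangle=32\sigma_b^2$. With $\xi=bs$,
we get
\[
h=\frac1{16\pi^2}\int_0^\infty\frac{d\xi}{\sinh\xi}\,e^{-m^2\xi/b}\int_0^1dt\,
\big[2m^2(\sigma_b-\sigma)+4b^2\sigma_b(2\sigma_b-\sigma)\big].
\]
The integral over $t$ equals
\[
\frac{m^2}b\Big(\coth\xi-\frac1\xi-\frac\xi3\Big)+2+\frac3{\sinh^2\xi}
-\frac{2\coth\xi}\xi-\frac1{\xi^2}-\frac\xi3\coth\xi.
\]
Integrating the first term by parts, we arrive at
\begin{equation}
h=\frac1{16\pi^2}\int_0^\infty\frac{d\xi}{\sinh\xi}\,e^{-m^2\xi/b}
\Big[\frac23+\frac1{\sinh^2\xi}-\frac{\coth\xi}\xi\Big].\label{h}
\end{equation}

This formula tests (\ref{f2}) to all orders in $b$. For $a=\infty$, the low temperature relation
of \cite{gies,karbstein} reads $e^2h=\frac12(\partial_B^2+\partial_E^2){\cal L}^{(1)}$ at $E=0$,
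where ${\cal L}^{(1)}$ is the one-loop lagrangian for parallel electric and magnetic fields.
Inserting the Weisskopf-Schwinger lagrangian gives
\[
h=\frac1{32\pi^2}\int_0^\infty\frac{d\xi}\xi\,e^{-m^2\xi/b}
\Big(\frac{d^2}{d\xi^2}+\frac13\Big)\frac\xi{\sinh\xi},
\]
which is the same as (\ref{h}).

By partial fractions, the bracket in (\ref{h}) equals
\[
4\sum_{n=1}^\infty\Big[\frac1{n^2\pi^2}-\frac{n^2\pi^2}{(\xi^2+n^2\pi^2)^2}\Big]>0.
\]
Therefore $h$ increases strictly with $b$. It starts as $b^2/180\pi^2m^4$, in agreement with
(\ref{large}), and tends to a finite positive limit in a strong field. At $T=0$ and $am\gg1$
the Casimir pressure is
\begin{equation}
-\frac{\partial F}{\partial a}\simeq-\frac{\pi^2}{15a^4}\,(1+e^2h).\label{P}
\end{equation}
At large length the magnetic field thus strengthens the attraction for every $\theta$, while
the one-loop term $f_1$ decays as $\exp(-a\sqrt{m^2+b})$.

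To summarize, eq.~(\ref{f2}) is the two-loop free energy density for arbitrary mass, length,
temperature, deformation angle and magnetic field, and eq.~(\ref{mu2}) is the corresponding
permeability. Both are results of perturbation theory, with the screening of the photon zero
modes resummed. They extend the formulas of \cite{source} by one loop order and change
conclusions drawn from them. The periodic vacuum becomes paramagnetic at large size,
eq.~(\ref{large}). The thermal correction at low temperature is not of order $e^{-m/T}$,
eq.~(\ref{low}). The field dependence of the Casimir pressure survives at large length and in
strong fields, eq.~(\ref{P}). For small mass at zero temperature, eq.~(\ref{light}) gives the
permeability in closed form through order $e^5$.

\end{document}
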